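# A short proof of the local limit theorems for simply generated trees seen from a random vertex

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stufler determined the local limit of a simply generated tree at a uniform vertex in the critical case, under complete condensation, and, for all non-critical weights, up to the first ancestor of large degree. We derive these results from one observation: given the degrees, exploring the tree from a uniform vertex is sampling without replacement. The only asymptotic fact about trees that we need is the law of large numbers for degree counts, whose proof is included. The same argument describes what lies beyond the first large ancestor for every weight sequence.

## 1. Results

### 1.1 Setting

"Degree" always means number of children. Let $(\omega_k)_{k\ge0}$ be nonnegative weights with $\omega_0>0$ and $\omega_k>0$ for some $k\ge2$. The simply generated tree $\mathcal T_n$ is an $n$-vertex plane tree chosen with probability proportional to $\prod_x\omega_{\deg x}$. We let $n\to\infty$ with $n\equiv1\pmod s$, where $s=\gcd\{k:\omega_k>0\}$. Let $v$ be a uniform vertex of $\mathcal T_n$, and put $\mathcal T_n^\bullet=(\mathcal T_n,v)$.

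Let $\phi(z)=\sum_k\omega_kz^k$ have radius of convergence $\rho$. As in [6], there are three types of weights.

- **Type I:** some finite $\tau\in(0,\rho]$ satisfies $\tau\phi'(\tau)=\phi(\tau)<\infty$.
- **Type II:** $\rho>0$ and there is no such point. Then $\phi(\rho)<\infty$, and we put $\tau=\rho$.
- **Type III:** $\rho=0$, and we put $\tau=0$.

The law $\pi_k=\omega_k\tau^k/\phi(\tau)$ has mean $\mu=1$, $\mu\in(0,1)$ and $\mu=0$, respectively. Let $\mathcal T$ be a Galton–Watson tree with offspring law $\pi$. It is almost surely finite.

Let $N_k$ count the vertices of degree $k$ in $\mathcal T_n$, and let $\Delta_n$ be the largest degree. For every $k$,
$$N_k/n\xrightarrow{p}\pi_k. \tag{1}$$
This is due to Janson [6, Theorem 11.4] and is reproved in the appendix. Since $\sum_kkN_k=n-1$, a diagonal argument gives a deterministic sequence $\Omega_n$ with
$$\Omega_n\to\infty,\qquad \Omega_n=o(n),\qquad L_n:=\sum_{k>\Omega_n}kN_k=(1-\mu)n+o_p(n). \tag{2}$$
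Fix any such sequence. A vertex is *large* if its degree exceeds $\Omega_n$.

**Pointed trees.** We use the space of [11]. The vertices of a pointed plane tree have *addresses* in a fixed infinite tree. The point is $u_0$, and its ancestors $u_1,u_2,\dots$ form the spine. For $i\ge1$, the children of $u_i$ are indexed by $\mathbb Z$, with $u_{i-1}$ at index $0$. The children of every other address are indexed by $1,2,\dots$.

A pointed tree has one coordinate for each address:

- At $u_i$, $i\ge1$, it is the pair $(a,b)$ counting the children to the left and right of $u_{i-1}$. It is an isolated symbol $*$ if $u_i$ is absent.
- Elsewhere it is the degree, or $0$ if the address is absent.

Numbers range over the compact space $\{0,1,\dots,\infty\}$, and convergence is coordinatewise.

A *window* is a finite connected set $F$ of addresses containing $u_0$. Write $U_n\approx V_n$ if $d_{\rm TV}(U_n|_F,V_n|_F)\to0$ for every window $F$. Such sequences have the same limits in distribution along any subsequence.

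An *array* $c$ assigns a pair to each $u_i$, $i\ge1$, and a number to each other address. For $0\le h\le\infty$, let $\operatorname{tree}(c,h)$ be the pointed tree in which $u_0$ has $h$ ancestors and each vertex present has the offspring prescribed by $c$. This map is continuous, because the presence of an address is decided by comparing $h$ and finitely many entries of $c$ with fixed integers.

**The limit trees.** Let $Z$ be an array with independent entries. At $u_i$, $i\ge1$, let
$$\mathbb P\big(Z(u_i)=(a,b)\big)=\pi_{a+b+1}\quad(a,b<\infty),\qquad \mathbb P\big(Z(u_i)=(\infty,\infty)\big)=1-\mu.$$
All other entries have law $\pi$. Let $i_1<i_2<\cdots$ be the indices $i$ with $Z(u_i)=(\infty,\infty)$. Put $i_\infty=\infty$, and put $i_j=\infty$ for all $j$ when $\mu=1$. The limit trees of [11] are
$$\mathcal T^*=\operatorname{tree}(Z,i_2-1),\qquad \bar{\mathcal T}^*=\operatorname{tree}(Z,i_1).$$
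For $\mu=1$, $\mathcal T^*$ is Aldous's sin-tree [3].

For $\mu<1$, let $\tilde D_n$ be distributed as the root degree of $\mathcal T_n$ conditioned to exceed $\Omega_n$. Define $\bar{\mathcal T}_n^*$ like $\bar{\mathcal T}^*$, but replace the entry at $u_{i_1}$ by a uniform pair $(a,b)$ with $a+b+1=\tilde D_n$, chosen independently of $Z$.

### 1.2 The known theorem

Let $H_n$ be the subtree consisting of the first large ancestor of $v$ and its descendants, pointed at $v$. Let $f_k(\cdot)$ denote the analogous subtree at the $k$th ancestor of the point. Each takes a dummy value if the ancestor does not exist.

**Theorem 1** (Stufler [11]).

**(a)** In type I, $\mathcal T_n^\bullet\xrightarrow{d}\mathcal T^*$.

**(b)** In types II and III, $\mathcal T_n^\bullet\xrightarrow{d}\mathcal T^*$ provided there is *complete condensation*:
$$\Delta_n=(1-\mu)n+o_p(n). \tag{3}$$

**(c)** In types II and III, with no further assumption, $H_n\approx\bar{\mathcal T}_n^*$ and $H_n\xrightarrow{d}\bar{\mathcal T}^*$.

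**(d)** In type I, if $\pi$ has finite variance and $k_n=o(\sqrt n)$, then $d_{\rm TV}\big(f_{k_n}(\mathcal T_n^\bullet),f_{k_n}(\mathcal T^*)\big)\to0$.

This contains all five theorems of [11] (Theorems 5.1–5.3, 5.6 and 5.7). Parts (b) and (c) are the main contribution of that paper. Part (a) goes back to Aldous [3] when the variance is finite.

Hypothesis (3) holds if $\mu<1$ and $\pi_k=g(k)k^{-\alpha}$ with $\alpha>2$ and $g$ slowly varying [8, Theorem 1]. It also holds if $\omega_k=k!^\alpha$ with $\alpha>0$ [7]. As in [11], these two facts are quoted only to supply examples for (b).

To my knowledge, [11] has the only previous proof of (b) and (c) in this generality. It computes fringe probabilities with the cycle lemma and a modified depth-first search. For (b), it then reduces the problem to the height of $v$ by a compactness argument. It finds that height using Janson's description of the tree near its root and a concentration estimate for conditioned forests. For (c), it uses a uniform limit theorem for balls in boxes. The proof below needs none of these steps.

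### 1.3 What is new

We deduce (a)–(c) from one statement with an elementary proof.

Give each vertex of degree $k$ an ordered list of $k$ *slots*, one for each child. The vertex *owns* these slots. The *position* of a slot is the pair $(a,b)$ counting its owner's slots to its left and right. A slot is *large* if its owner is large. There are $n-1$ slots, of which $L_n$ are large.

Given $\mathcal T_n$, let $\lambda=(\lambda_1,\lambda_2,\dots)$ be independent uniform large slots. If $L_n=0$, use uniform slots instead. Take $Z$ independent of $(\mathcal T_n,\lambda)$, and let
$$R_n=\min\{j:\lambda_j\text{ has the same owner as one of }\lambda_1,\dots,\lambda_{j-1}\}.$$
Form $Z_n$ from $Z$ by replacing its $j$th entry $(\infty,\infty)$ with the position of $\lambda_j$, for each $j$. Put
$$\Phi(Z,\lambda)=\operatorname{tree}(Z_n,\,i_{R_n}-1).$$
In words, each infinite entry calls for a random large vertex, and the spine stops just before a large vertex would be used twice.

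**Theorem 2.** For every weight sequence, $\mathcal T_n^\bullet\approx\Phi(Z,\lambda)$.

**Corollary 3.** Suppose $\mu<1$.

1. Along any subsequence, $\mathcal T_n^\bullet$ converges in distribution if and only if $R_n$ converges in distribution to some $R$ in $\{2,3,\dots,\infty\}$. The limit is $\operatorname{tree}(Z,i_R-1)$, with $R$ independent of $Z$.
2. The following are equivalent:
   - (i) $\mathcal T_n^\bullet\xrightarrow{d}\mathcal T^*$;
   - (ii) complete condensation (3) holds;
   - (iii) $\operatorname{height}(v)\xrightarrow{d}i_2-1$;
   - (iv) $\liminf_n\mathbb P(\operatorname{height}(v)\le1)\ge(1-\mu)^2$.

Part 1 describes, in terms of the degrees alone, what happens beyond the first large ancestor. Maciá and Stufler [9, Section 1] list this as an open question. Part 2 contains the remaining results of [11, Section 5], namely Lemma 5.4 and Proposition 5.5. It also shows that (3) is necessary in type II, where [11] proves sufficiency.

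**Sources of the ideas.** The count in Lemma 4 is Pitman's argument for Cayley's formula [10], of which a fixed-degree version appears in [1]. Addario-Berry, Brandenberger, Hamdan and Kerriou [2, Proposition 2.1] sample the height of a uniform vertex by a rule closely related to our up step. The link between first repeats and random trees appears in Camarri and Pitman [5], and for given degrees in Blanc-Renaudie [4]. No result of these papers is assumed.

## 2. Exploration is sampling without replacement

Label the vertices of $\mathcal T_n$ uniformly at random by $1,\dots,n$, and let $\mathbf d=(d_1,\dots,d_n)$ list their degrees. The weight of a tree depends only on $\mathbf d$. So, given $\mathbf d$, the labelled tree is uniform among all ways of filling the $n-1$ slots with distinct vertices without creating a cycle. The vertex $v$ is uniform and independent of the labelled tree.

A *forest* is a partial filling of the slots with distinct vertices and no cycle.

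**Lemma 4.** A forest with $k$ components extends to exactly $(k-1)!$ trees.

*Proof.* The forest has $n-k$ edges, hence $k-1$ empty slots. If $k>1$, fix an empty slot. The vertices that can fill it are exactly the roots of the $k-1$ components not containing its owner. Each choice leaves $k-1$ components, and induction applies. ∎

In particular, there are $(n-1)!$ trees for every $\mathbf d$.

A *piece* is a set of $m$ vertices joined into a rooted tree by filling $m-1$ of their slots, with one vertex marked. We call its root its *top*. The piece *occurs* if it is contained in the labelled tree and its marked vertex is $v$. Together with the other $n-m$ vertices, a piece is a forest with $n-m+1$ components. Hence
$$\mathbb P(\text{the piece occurs}\mid\mathbf d)=\frac1n\cdot\frac{(n-m)!}{(n-1)!}=\frac{(n-m)!}{n!}. \tag{4}$$

**Lemma 5.** Condition on $\mathbf d$ and on the occurrence of a piece with $m<n$ vertices.

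- **Down step.** The occupant of a given empty slot of the piece is uniform among the vertices outside the piece.
- **Up step.** The place of the top can be sampled by drawing a uniform slot among all $n-m$ empty slots, inside or outside the piece. If its owner is outside the piece, the top occupies that slot. Otherwise, the top is the root of $\mathcal T_n$.

*Proof.* By (4), each enlargement of the piece by one vertex has conditional probability $1/(n-m)$. This gives the down step. It also shows that the top occupies any given slot owned by an outside vertex with probability $1/(n-m)$. The top cannot occupy a slot of the piece, so with the remaining probability it is the root. ∎

Taking $m=1$ in the up step, and using the independence of $v$, gives
$$\mathbb P(i\text{ is the root}\mid\mathbf d)=\frac{d_i}{n-1}. \tag{5}$$

## 3. Proof of Theorem 2

Fix a window $F$ with $M<n$ addresses. List $u_0$ and its descendants in $F$, then $u_1$ and its remaining descendants in $F$, and so on. Within each group, parents precede children.

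Given $\mathbf d$, start from $v$ and visit the addresses in this order. Take an up step at each $u_i$, $i\ge1$, and a down step at each other new address that is present. Stop if an up step finds the root, since all later addresses are then absent. Until then, the information revealed is exactly that the current piece occurs. So Lemma 5 applies at every step, and the procedure samples $\mathcal T_n^\bullet|_F$.

**Step 1: sample with replacement.** Given $\mathbf d$, draw independent variables $X_x$ for all addresses $x$. Let $X_x$ be a uniform slot if $x=u_i$ with $i\ge1$, and a uniform vertex otherwise. Put $v=X_{u_0}$. At each later address $x$, use $X_x$ as the draw if Lemma 5 permits it, and make a fresh permitted draw otherwise.

Consider three bad events.

- Some fresh draw is needed. At each step this has probability at most $M/(n-1)$.
- For some $x,y\in F$, the slot $X_x$ is owned by the vertex $X_y$. For each pair this has probability $1/n$.
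- For some distinct $x,y\in F$, the slots $X_x$ and $X_y$ have a common owner that is not large. For each pair this has probability at most $\Omega_n/(n-1)$.

Their union has probability at most $M^2(2+\Omega_n)/(n-1)=o(1)$.

Let $c(x)$ be the position of the slot $X_x$, or the degree of the vertex $X_x$. Let $J\le\infty$ be the first index at which a large owner repeats in $X_{u_1},X_{u_2},\dots$. Outside the bad events, an up step finds the root exactly when a large owner repeats. Thus, with probability $1-o(1)$,
$$\mathcal T_n^\bullet|_F=\operatorname{tree}(c,J-1)|_F.$$

**Step 2: apply the law of large numbers.** Form $Z'$ from $c$ by writing $(\infty,\infty)$ wherever a large slot was drawn. Let $\lambda_1,\lambda_2,\dots$ be the successive large slots drawn. Given $\mathbf d$, they are independent uniform large slots, and they are independent of $Z'$. (If $L_n=0$, then $Z'$ has no infinite entry, and we sample $\lambda$ separately.) By construction,
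$$\operatorname{tree}(c,J-1)=\Phi(Z',\lambda),$$
and the restriction of this tree to $F$ is a function of $(\mathbf d,\lambda,Z'|_F)$.

Given $\mathbf d$, the entries of $Z'$ are independent. At $u_i$, $i\ge1$, a pair $(a,b)$ with $a+b+1\le\Omega_n$ has probability $N_{a+b+1}/(n-1)$, and $(\infty,\infty)$ has probability $L_n/(n-1)$. At other addresses, $k$ has probability $N_k/n$. By (1) and (2), each of these converges in probability to the corresponding probability for $Z$.

The total variation distance between $(\mathbf d,\lambda,Z'|_F)$ and $(\mathbf d,\lambda,Z|_F)$ is at most
$$\sum_{x\in F}\sum_z\mathbb E\Big[\big(\mathbb P(Z(x)=z)-\mathbb P(Z'(x)=z\mid\mathbf d)\big)_+\Big].$$
Each term tends to $0$ and is at most $\mathbb P(Z(x)=z)$. By dominated convergence the sum tends to $0$, so we may replace $Z'$ by $Z$. ∎

## 4. Proof of Theorem 1(a)–(c) and Corollary 3

**Part (a).** If $\mu=1$, then $Z$ has no infinite entry, so $\Phi(Z,\lambda)=\mathcal T^*$. ∎

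For the rest of this section $\mu<1$, so $\mathbb P(L_n>0)\to1$. Given $L_n>0$, each coordinate of the position of $\lambda_j$ is less than a fixed integer $\ell$ with probability at most $\ell/\Omega_n$. Hence $Z_n\to Z$ coordinatewise in probability. Since $R_n$ is independent of $Z$ and $\operatorname{tree}$ is continuous, Theorem 2 gives, along any subsequence,
$$R_n\xrightarrow{d}R\quad\Longrightarrow\quad\mathcal T_n^\bullet\xrightarrow{d}\operatorname{tree}(Z,i_R-1), \tag{6}$$
with $R$ independent of $Z$.

**Part (b).** On $\{L_n>0\}$,
$$\Big(\frac{\Delta_n}{L_n}\Big)^2\le\mathbb P(R_n=2\mid\mathbf d)=\sum_{i\text{ large}}\Big(\frac{d_i}{L_n}\Big)^2\le\frac{\Delta_n}{L_n}\le1. \tag{7}$$
By (2), condition (3) is therefore equivalent to $\mathbb P(R_n=2)\to1$. Apply (6) with $R=2$. ∎

**Part (c).** Let $F$ be a window containing $u_h$. By Theorem 2, couple $\mathcal T_n^\bullet$ with a copy of $\Phi(Z,\lambda)$ so that they agree on $F$ with probability $1-o(1)$. The address $u_{i_1}$ is present in $\Phi(Z,\lambda)$ because $R_n\ge2$. Since $\Omega_n\to\infty$, it is the first large ancestor there with probability $1-o(1)$.

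So $H_n$ and $\operatorname{tree}(Z_n,i_1)$ agree on $F$ except with probability at most $\mathbb P(i_1>h)+o(1)=\mu^h+o(1)$. Enlarging $F$ makes $h$ arbitrarily large. Hence $H_n\approx\operatorname{tree}(Z_n,i_1)$.

The constructions of $\operatorname{tree}(Z_n,i_1)$ and $\bar{\mathcal T}_n^*$ differ only in the law of the degree of $u_{i_1}$. In both, this degree is independent of $Z$, and the position of the spine child is uniform given the degree. For $k>\Omega_n$, the owner of $\lambda_1$ has degree $k$ with probability $\mathbb E[kN_k/L_n;\,L_n>0]$. By (5), $\mathbb P(\tilde D_n=k)=\mathbb E[kN_k]/\mathbb EL_n$. Now
$$\sum_{k>\Omega_n}\left|\mathbb E\Big[\frac{kN_k}{L_n}-\frac{kN_k}{\mathbb EL_n};\,L_n>0\Big]\right|\le\mathbb E\left|1-\frac{L_n}{\mathbb EL_n}\right|\to0,$$
by (2) and $L_n\le n$. Thus $H_n\approx\bar{\mathcal T}_n^*$. Finally, $Z_n\to Z$ gives $H_n\xrightarrow{d}\bar{\mathcal T}^*$. ∎

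The equivalent coupling formulation in [11, Theorem 5.7] follows by taking maximal couplings on windows that grow sufficiently slowly.

**Proof of Corollary 3.** One direction of part 1 is (6). For the other, note that $\operatorname{tree}(Z,i_R-1)$ has exactly $R-1$ vertices of infinite degree. So if $\mathcal T_n^\bullet$ converges, all subsequential limits of $R_n$ have the same law. Since $\{2,3,\dots,\infty\}$ is compact, $R_n$ converges in distribution.

In part 2, conditions (i) and (ii) are both equivalent to $R_n\xrightarrow{d}2$, by part 1 and (7). The height of the point is continuous, so (i) implies (iii). Also (iii) implies (iv), since $\mathbb P(i_2\le2)=(1-\mu)^2$. Finally, along any subsequence with $R_n\xrightarrow{d}R$, (6) gives
$$\mathbb P(\operatorname{height}(v)\le1)\to\mathbb P(i_R\le2)=(1-\mu)^2\,\mathbb P(R=2).$$
So (iv) forces every such $R$ to equal $2$ almost surely, which gives (i). ∎

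## 5. Proof of Theorem 1(d)

This part follows the outline in [11], with (4) supplying the exact formula.

By Lemma 4, every degree vector with sum $n-1$ carries the same number of trees. So the law of $\mathbf d$ is proportional to $\prod_i\omega_{d_i}$ on these vectors. Let $\xi_1,\xi_2,\dots$ be independent with law $\pi$, and put $S_j=\xi_1+\dots+\xi_j$. In types I and II we obtain
$$\mathbf d\overset{d}{=}\big((\xi_1,\dots,\xi_n)\mid S_n=n-1\big),\qquad \mathbb P(|\mathcal T|=n)=\frac1n\,\mathbb P(S_n=n-1). \tag{8}$$
The factor $1/n$ is $(n-1)!/n!$, since each plane tree has $n!$ labellings.

Now let $\pi$ have mean $1$ and variance $\sigma^2<\infty$. The classical lattice local limit theorem gives a constant $C>0$ such that $\mathbb P(S_j=r)\sim Cj^{-1/2}$ as $j\to\infty$ with $r\in\{j-1,j\}$ a multiple of $s$.

Let $t$ be a pointed tree with $m\le n/2$ vertices, degrees $\delta_1,\dots,\delta_m$, and point at height $k$. Put $\pi(t)=\prod_i\pi_{\delta_i}$. The definition of $Z$ gives $\mathbb P(f_k(\mathcal T^*)=t)=\pi(t)$. Sum (4) over the $n!/(n-m)!$ labellings of $t$, and use the exchangeability of $\mathbf d$ and (8). This gives
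$$\mathbb P\big(f_k(\mathcal T_n^\bullet)=t\big)=\mathbb P(d_1=\delta_1,\dots,d_m=\delta_m)=\pi(t)\,\frac{\mathbb P(S_{n-m}=n-m)}{\mathbb P(S_n=n-1)}.$$
If $\pi(t)>0$, then $s$ divides $m-1=\sum_i\delta_i$, and hence divides $n-m$. The last ratio is then at least $1-o(1)$, uniformly in $t$. Therefore
$$d_{\rm TV}\big(f_{k_n}(\mathcal T_n^\bullet),f_{k_n}(\mathcal T^*)\big)\le o(1)+\mathbb P\big(|f_{k_n}(\mathcal T^*)|>n/2\big).$$

By (8), $\mathbb P(|\mathcal T|=j)=O(j^{-3/2})$, so $\mathbb E\min(|\mathcal T|,n)=O(\sqrt n)$. The tree $f_k(\mathcal T^*)$ consists of $k$ ancestors together with independent copies of $\mathcal T$. The number of copies is independent of the copies and has mean $1+k\sigma^2$. Hence
$$\mathbb E\min\big(|f_{k_n}(\mathcal T^*)|,n\big)=O\big((k_n+1)\sqrt n\big)=o(n).$$
Markov's inequality completes the proof. ∎

## Appendix: proof of (1)

We use only the law of $\mathbf d$ and (8), which came from Lemma 4.

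**Types I and II.** This is the standard large-deviation argument. By (8) and Hoeffding's inequality,
$$\mathbb P(|N_k/n-\pi_k|>\varepsilon)\le \frac{2e^{-2\varepsilon^2n}}{\mathbb P(|\mathcal T|=n)}.$$
It suffices to show that the denominator is $e^{-o(n)}$.

Put $q_j=\mathbb P(|\mathcal T|=j+1)/\pi_0$. Replacing the leftmost leaf of one tree by another tree is injective when the two sizes are fixed, so $q_{i+j}\ge q_iq_j$. Also $q_j>0$ whenever $\pi_j>0$, and hence for all large multiples $j$ of $s$. By Fekete's lemma, $q_j^{1/j}$ has a limit, at most $1$, along these multiples.

If the limit were less than $1$, then $y=\mathbb Ez^{|\mathcal T|}$ would be finite for some $z>1$. We would have $y>1$, and decomposing at the root would give $\mathbb Ey^{\xi_1}=y/z<y$. In type I this contradicts Jensen's inequality. In type II it contradicts $\phi(\rho y)=\infty$. So the limit is $1$.

**Type III.** Rescale the weights so that $\omega_0=1$. Fix $k\ge1$, and take $j>k$ with $\omega_j>0$. In a degree vector beginning with $j$ entries equal to $k$, replace these by $k$ entries equal to $j$ followed by $j-k$ zeros. This map is injective and preserves the sum. Comparing weights gives
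$$\mathbb P(d_1=\dots=d_j=k)\le\omega_k^j/\omega_j^k.$$
By exchangeability, the left side is $\mathbb E[(N_k/n)^j]+o(1)$. Jensen's inequality now gives $\limsup_n\mathbb EN_k/n\le\omega_k\,\omega_j^{-k/j}$.

Since $\rho=0$, the sequence $\omega_j^{1/j}$ is unbounded. Thus $N_k/n\xrightarrow{p}0$ for every $k\ge1$. Finally, $\sum_{k>K}N_k\le n/K$ for every $K$, so $N_0/n\xrightarrow{p}1=\pi_0$. ∎
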